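\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\numberwithin{equation}{section}

\newcommand\eset{\varnothing}
\newcommand\setm{\backslash}
\newcommand\G{\Gamma}
\newcommand\fG{\mathfrak G}
\newcommand\cF{\mathcal F}
\newcommand\bbZ{\mathbb Z}
\newcommand\CTN{\mathbf{C_0}}
\newcommand\chiZ{\chi^{\bbZ}}
\newcommand\chim{\chi^{\mathrm{mod}}}

\begin{document}

\begin{center}
{\large\sc A One-Lemma Proof of the Chromatic Reduction\\ for Gain Graphs}\\[10pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The \emph{neutral chromatic group} is generated by gain graphs, subject to deletion-contraction of neutral links and the vanishing of graphs with a neutral loop. Berthom\'e, Cordovil, Forge, Ventos, and Zaslavsky expanded an arbitrary gain graph in this group in two ways: by minors that have no neutral edges, and by contractions in which all vertices are joined by neutral edges. We obtain both expansions by substituting into one identity: deleting a set of neutral edges is the same as summing the contractions by all its subsets. The proof needs no auxiliary group, no homomorphism, and nothing about the M\"obius function but its definition.

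We also give a short derivation of the principal application, the chromatic functions of the Linial gain graph.
\end{abstract}

\section{Introduction}

The chromatic polynomial of a graph has two familiar expansions. One is in powers of $q$, indexed by edge sets \cite{Whitney} or by closed edge sets \cite{Birkhoff, Rota}. The other is in falling factorials, indexed by partitions into stable sets (see \cite{Read}). The main result of Berthom\'e, Cordovil, Forge, Ventos, and Zaslavsky \cite[Theorems 4.2 and 4.3]{BCFVZ} is that both have counterparts for gain graphs, and that these hold in a universal group. They therefore hold for every function that obeys deletion-contraction on neutral links and vanishes in the presence of a neutral loop.

The proof in \cite{BCFVZ} treats ordinary graphs first. It uses one induction for each expansion, a separate cancellation argument for loops, and a quoted theorem on M\"obius functions of closure operators to pass from arbitrary edge sets to closed ones. A homomorphism between two chromatic groups then carries the results to gain graphs. The authors point out that one could instead repeat the arguments for gain graphs, which saves the homomorphism but keeps the other steps. We know of no later proof.

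Here all these steps are replaced by the identity
\[
\Psi\setm A=\sum_{S\subseteq A}\Psi/S ,
\]
for a set $A$ of neutral edges in a gain graph $\Psi$. The two defining relations of the group together amount to the case $|A|=1$, so loops need no separate cancellation. Taking $A$ to consist of edges that are present gives the first expansion, in both its forms at once. Taking $A$ to be a newly added complete graph gives the second.

For the chromatic polynomial the identity is classical. It sorts colorations by their monochromatic edges, and inverting it is the method of Birkhoff and Rota \cite{Birkhoff}, \cite[Section 9]{Rota}; a recent version with arbitrary edge sets is in \cite[Section 4]{Takahashi}. Our proof of the first expansion is modelled on that inversion. What we add is the observation that the identity follows formally from the relations, where there are no colorations to count, and that it contains the second expansion as well.

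Section \ref{defs} fixes notation and Section \ref{main} is the whole proof of the reduction. Section \ref{linial} applies it to the Linial graph, so that the enumerative Theorems 8.2 and 9.2 of \cite{BCFVZ} are also proved here in full.

\section{Basic definitions}\label{defs}

We follow the conventions of \cite{BCFVZ}. Graphs are finite and may have loops and parallel edges; a \emph{link} is an edge that is not a loop. A \emph{gain graph} $\Phi$ is a graph in which each oriented edge has a \emph{gain} in a group $\fG$, opposite orientations having inverse gains. An edge with gain $1_\fG$ is \emph{neutral}. We write $V$ for the vertex set, $E_0$ for the set of neutral edges, and $\G_0$ for the graph $(V,E_0)$.

Given a partition $\pi$ of $V$, we form $\Phi/\pi$ by merging each block into one vertex and keeping all edges with their gains. For $S\subseteq E_0$, let $\pi(S)$ be the partition of $V$ by the components of $(V,S)$. The \emph{contraction} by $S$ is $\Phi/S:=(\Phi/\pi(S))\setm S$. A singleton block is identified with its element, and the vertices of a repeated contraction are named as though it had been done all at once. Thus, for disjoint $S,T\subseteq E_0$,
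\[
\Phi/\eset=\Phi,\qquad (\Phi/S)/T=\Phi/(S\cup T),\qquad (\Phi\setm T)/S=(\Phi/S)\setm T .
\]
Contracting a neutral loop is the same as deleting it.

A set $S\subseteq E_0$ is \emph{closed} if it contains every neutral edge whose ends lie in one block of $\pi(S)$; that is, if $\Phi/S$ has no neutral loop. The closed sets form a lattice $\cF(\G_0)$. If $\eset$ is closed, the M\"obius function of this lattice is defined by $\mu_0(\eset,\eset)=1$ and
\begin{equation}\label{E:mu}
\sum_{T\in\cF(\G_0),\ T\subseteq S}\mu_0(\eset,T)=0
\qquad\text{for every nonempty closed } S .
\end{equation}
If $\eset$ is not closed, then by convention $\mu_0(\eset,T)=0$ for all $T$, so \eqref{E:mu} remains true.

A partition $\pi$ of $V$ is \emph{stable} in $\G_0$ if no neutral edge has both ends in one block. The set of these partitions is $\Pi^*(\G_0)$. By $1_\fG K_\pi$ we mean a complete graph of neutral links on the vertex set $\pi$.

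The \emph{neutral chromatic group} $\CTN(\fG)$ is the abelian group generated by all gain graphs with gain group $\fG$, subject to the relations
\begin{equation}\label{E:rel}
\begin{aligned}
\Phi&=(\Phi\setm e)-(\Phi/e) &&\text{if $e$ is a neutral link},\\
\Phi&=0 &&\text{if $\Phi$ has a neutral loop}.
\end{aligned}
\end{equation}

\section{Neutral chromatic relations on gain graphs}\label{main}

Let $\Phi$ be any gain graph, with any gain group $\fG$. These are the two reduction theorems.

\begin{thm}[{\cite[Theorem 4.2]{BCFVZ}}]\label{first}
In $\CTN(\fG)$,
\[
\Phi=\sum_{T\in\cF(\G_0)}\mu_0(\eset,T)\,[(\Phi/T)\setm E_0]
=\sum_{T\subseteq E_0}(-1)^{|T|}\,[(\Phi/T)\setm E_0].
\]
\end{thm}

\begin{thm}[{\cite[Theorem 4.3]{BCFVZ}}]\label{second}
In $\CTN(\fG)$,
\[
\Phi=\sum_{\pi\in\Pi^*(\G_0)}[(\Phi/\pi)\cup 1_\fG K_\pi].
\]
\end{thm}

Both come from the following lemma.

\begin{lem}\label{L:sum}
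If $A$ is a set of neutral edges of a gain graph $\Psi$, then in $\CTN(\fG)$
\[
\Psi\setm A=\sum_{S\subseteq A}\Psi/S .
\]
\end{lem}

\begin{proof}
For every neutral edge $e$ we have
\begin{equation}\label{E:one}
\Psi\setm e=\Psi+(\Psi/e).
\end{equation}
This is the first relation of \eqref{E:rel} when $e$ is a link, and the second when $e$ is a loop, since then $\Psi/e=\Psi\setm e$. The lemma is trivial for $A=\eset$, and the inductive step, for a neutral edge $e\notin A$, is
\[
(\Psi\setm e)\setm A=\sum_{S\subseteq A}(\Psi/S)\setm e
=\sum_{S\subseteq A}\big[\Psi/S+\Psi/(S\cup e)\big]. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{first}]
Let $w(T)$ be the coefficient of $T$ in either one of the two sums, with $w(T)=0$ if $T$ does not occur in it. Apply the lemma to $\Psi=\Phi/T$ and $A=E_0\setm T$:
\[
\sum_{T\subseteq E_0}w(T)\,[(\Phi/T)\setm E_0]
=\sum_{T\subseteq S\subseteq E_0}w(T)\,[\Phi/S]
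=\sum_{S\subseteq E_0}\Big(\sum_{T\subseteq S}w(T)\Big)[\Phi/S].
\]
If $S$ is not closed, then $\Phi/S=0$. If $S$ is closed and nonempty, the inner sum is $0$, by \eqref{E:mu} or by the binomial theorem. What remains is $w(\eset)\Phi$. This equals $\Phi$, because $w(\eset)=1$ unless $\Phi$ has a neutral loop, in which case $\Phi=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
Let $K$ be a set of new neutral links, one for each pair of vertices of $\Phi$. Apply the lemma to $\Psi=\Phi\cup K$ and $A=K$:
\[
\Phi=\sum_{S\subseteq K}(\Phi\cup K)/S .
\]
Discard the terms that have a neutral loop. A term survives exactly when the edges of $K\cup E_0$ that lie within blocks of $\pi(S)$ all belong to $S$. That is, $S$ consists of all the edges of $K$ within the blocks of a partition $\pi\in\Pi^*(\G_0)$. So there is one surviving term for each such $\pi$, and it is $\Phi/\pi$ with at least one new neutral link between every two vertices.

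Finally, by \eqref{E:one} a neutral link parallel to another may be inserted or removed at will, since contracting it leaves a neutral loop. Hence the term of $\pi$ equals $(\Phi/\pi)\cup1_\fG K_\pi$.
\end{proof}

The last step also shows that it makes no difference how the edges of $1_\fG K_\pi$ are named, or whether they duplicate neutral links of $\Phi/\pi$.

\section{Shi, Catalan, and Linial graphs}\label{linial}

Now the gain group is $\bbZ$, and $[n]:=\{1,\ldots,n\}$ with $n\ge1$. Write $ge_{ij}$ for an edge from $i$ to $j$ with gain $g$. A coloration $\kappa$ is \emph{proper} if $\kappa(j)\ne\kappa(i)+g$ for every edge $ge_{ij}$. The \emph{integral} and \emph{modular chromatic functions}, $\chiZ_\Phi(q)$ and $\chim_\Phi(q)$, count the proper colorations with colors in $\{1,\ldots,q\}$ and in $\bbZ_q$, respectively. Both respect \eqref{E:rel}: the ends of a neutral link receive either different colors or the same one, and a neutral loop forbids every coloration.

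The \emph{zero-free chromatic polynomial} is $\chi^*_\Phi(q):=\sum_S(-1)^{|S|}q^{|\pi(S)|}$. Here $S$ ranges over the edge sets in which every circle has gain sum $0$, and $\pi(S)$ is again the partition into components. Inclusion-exclusion gives the same expression for $\chim_\Phi(q)$, with the gain sums taken modulo $q$. Hence $\chi^*_\Phi(q)=\chim_\Phi(q)$ for all large $q$, and a polynomial formula for $\chim_\Phi$ is also one for $\chi^*_\Phi$.

Let $\pi$ be a partition of $[n]$ with blocks $X_1,\ldots,X_k$, listed by increasing least element. Order $[k]$ partially by putting $j\prec i$ when $\max X_j<\min X_i$. Let $\G_\pi$ be the graph on $[k]$ whose edges are the incomparable pairs, and let $d_i$ be the number of neighbors of $i$ that are less than $i$. The gain graph $SC(\G_\pi)$, which lies between the Shi and Catalan graphs, has edges $0e_{ij}$ and $1e_{ij}$ for all $i<j$ in $[k]$, and also $(-1)e_{ij}$ when $i<j$ are adjacent in $\G_\pi$. Thus a coloration of $SC(\G_\pi)$ is proper if and only if it is injective and, for $i\ne j$,
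\begin{equation}\label{E:proper}
\kappa(j)=\kappa(i)+1\ \implies\ j\prec i .
\end{equation}

To count these colorations we place vertices in the gaps between unused colors. That method is due to Athanasiadis \cite{Athan}. It is adapted to gain graphs in \cite{SOA, BCFVZ} and carried further in \cite{CLW}. We only shorten the bookkeeping, by viewing a placement as an ordinary coloration of $\G_\pi$.

\begin{thm}[{cf.\ \cite[Theorem 8.2]{BCFVZ}}]\label{SC}
We have
\begin{align*}
\chiZ_{SC(\G_\pi)}(q)&=\prod_{i=1}^k(q-k+1-d_i) &&\text{for } q\ge k-1,\\
\chim_{SC(\G_\pi)}(q)&=q\prod_{i=2}^k(q-k-d_i) &&\text{for } q>k .
\end{align*}
The second formula also holds at $q=k$ if every $d_i=0$. Its right side is the polynomial $\chi^*_{SC(\G_\pi)}(q)$.
\end{thm}

\begin{proof}
In an injective coloration, the $q-k$ unused colors cut the color set into $t$ gaps, some possibly empty. Here $t=q-k+1$ in the integral case and $t=q-k$ in the modular case with $q>k$. By \eqref{E:proper}, the coloration is proper just when the vertices in each gap descend in the order $\prec$. A set of vertices can be so arranged only if it is stable in $\G_\pi$, and then in exactly one way. Thus we are counting proper colorations of the ordinary graph $\G_\pi$, with the gaps as colors.

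If $j<i$ is a neighbor of $i$, then $\min X_j<\min X_i<\max X_j$. The $d_i$ lesser neighbors of $i$ are therefore mutually adjacent. So when we color $1,2,\ldots,k$ in turn, vertex $i$ has $t-d_i$ choices. This proves the integral formula for $q\ge k$; at $q=k-1$ both sides vanish. In the modular case, first choose $\kappa(1)$ in $q$ ways, then number the gaps cyclically from the one containing vertex $1$. The other vertices contribute $\prod_{i\ge2}(t-d_i)$.

Lastly, suppose $q=k$ and every $d_i=0$. For $k=1$ both sides of the modular formula are $1$. For $k\ge2$ both are $0$, since a proper coloration would use all of $\bbZ_k$ and give a cycle in $\prec$.
\end{proof}

The \emph{Linial graph} $L_n$ has vertex set $[n]$ and edges $1e_{uv}$ for all $u<v$.

\begin{thm}[{\cite[Theorem 9.2]{BCFVZ}}]\label{T:linial}
With $\pi$ ranging over all partitions of $[n]$, and with $k$ and $d_i$ determined by $\pi$ as above,
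\begin{align*}
\chiZ_{L_n}(q)&=\sum_\pi\prod_{i=1}^k(q-k+1-d_i) &&\text{for } q\ge n-1,\\
\chim_{L_n}(q)&=q\sum_\pi\prod_{i=2}^k(q-k-d_i) &&\text{for } q\ge n .
\end{align*}
The right side of the second formula is the polynomial $\chi^*_{L_n}(q)$.
\end{thm}

\begin{proof}
The case $n=1$ is clear, so let $n\ge2$. As $L_n$ has no neutral edges, Theorem \ref{second} gives $L_n=\sum_\pi[(L_n/\pi)\cup0K_\pi]$. In the term of $\pi$, there is a link of gain $1$ from $X_i$ to $X_j$ exactly when $\min X_i<\max X_j$, that is, when $j\not\prec i$. Loops have gain $\pm1$ and impose no condition, since any modulus is at least $2$. So the proper colorations of this term are the injective ones that satisfy \eqref{E:proper}, and Theorem \ref{SC} counts them. That theorem applies throughout the stated ranges, because $k\le n$, and $k=n$ forces every $d_i=0$.
\end{proof}

\section{Final remarks: Other coefficients; weighted gain graphs}

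The proof of Theorem \ref{first} works for any integer coefficients $w(T)$ whose sum over the subsets of each nonempty closed set is $0$, provided that $w(\eset)=1$ when $\eset$ is closed. For instance, order $E_0$ linearly and call a circle of $\G_0$ minus its least edge a \emph{broken circuit}. Let $w(T)=(-1)^{|T|}$ if $T$ contains no broken circuit, and $w(T)=0$ otherwise. The least edge of a nonempty closed set $S$ lies in no broken circuit contained in $S$, so adding or removing that edge cancels the subsets of $S$ in pairs. Thus the broken-circuit expansion of Whitney \cite{Whitney} holds in $\CTN(\fG)$ too.

Section \ref{main} never uses the value of a nonneutral gain. It applies unchanged if the vertices carry weights that are combined, commutatively and associatively, when vertices merge. This covers the extension to weighted integral gain graphs indicated in \cite[Section 11]{BCFVZ}.

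\end{document}
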